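# A one-lemma proof that stable subgroups have finite height, finite width and bounded packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antolín, Mj, Sisto and Taylor proved that a finite collection of stable subgroups of a finitely generated group has finite height, finite width and bounded packing. Tran extended this to Morse subgroups. We prove both theorems from the definitions in about a page, with explicit bounds. Everything follows from one inequality, obtained by making the edges near a Morse set expensive and considering a cheapest path. The inequality also gives a coarse Helly theorem for Morse subsets of any connected graph, with a constant independent of the number of sets.

## 1. Introduction

### The theorem

Let $G$ be a finitely generated group. Fix a Cayley graph for a finite generating set, with word metric $d$, and let $\beta(R)$ be the number of vertices in a closed ball of radius $R$.

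Let $\mathcal H=\{H_1,\dots,H_l\}$ be a collection of subgroups. By a *coset* we mean a left coset $gH_i$ of one of them. Its stabilizer under left multiplication is the conjugate $gH_ig^{-1}$. The distance between two sets is the least distance between their points. We use the definitions of [AMST].

- The **height** of $\mathcal H$ is the supremum of the sizes of finite families of distinct cosets whose stabilizers have infinite common intersection.
- The **width** of $\mathcal H$ is the supremum of the sizes of families of distinct cosets whose stabilizers are infinite and have pairwise infinite intersections.
- $\mathcal H$ has **bounded packing** if, for every $D$, there is a finite bound on the size of a family of distinct cosets that are pairwise at distance at most $D$.

A finitely generated subgroup $H\le G$ is **stable** [DT, AMST] if it is quasi-isometrically embedded and there is a function $f$ with the following property. Whenever $\gamma$ is the image in $G$ of a geodesic of $H$, every $(K,\epsilon)$-quasigeodesic with endpoints on $\gamma$ stays within $f(K,\epsilon)$ of $\gamma$.

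**Theorem A** ([AMST, Theorem 1.1]). *A finite collection of stable subgroups of a finitely generated group has finite height, finite width and bounded packing.*

### Previous proofs

For quasiconvex subgroups of hyperbolic groups, the result is due to Gitik, Mitra, Rips and Sageev [GMRS]. Hruska and Wise [HW] gave a second proof of bounded packing, by induction on height.

The proof of Theorem A in [AMST] has three stages.

1. Finite height is proved using limit sets in the Morse boundary and the Cordes–Durham characterization of stability [CD].
2. Bounded packing is proved by the Hruska–Wise induction. This needs stability of intersections of stable subgroups, two lemmas from [HW], and thinness of Morse triangles [C].
3. Finite width is deduced from bounded packing, using the Morse boundary again.

The most general version I know for arbitrary finitely generated groups is Tran's [T, Theorem 1.2(3)]. It covers **Morse** (or strongly quasiconvex) subgroups. These are the subgroups $H$ such that every $(K,\epsilon)$-quasigeodesic with endpoints in $H$ stays within a distance of $H$ bounded in terms of $K$ and $\epsilon$. Tran also proves finite height first and then inducts on it.

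A more direct route is known when the ambient space has extra structure. Chepoi, Dragan and Vaxès [CDV] proved that pairwise close quasiconvex subsets of a hyperbolic graph all meet one ball, whose radius does not depend on the number of sets. Haettel, Hoda and Petyt [HHP] observed that this gives what appears to be the simplest proof of bounded packing in hyperbolic groups, and they extended it to hierarchically hyperbolic spaces. These results do not cover Theorem A, where $G$ is arbitrary.

### What is new

We show that the direct route works with no assumption on the ambient group, and that it can be carried out from the definitions.

In a connected graph, all points below are vertices and all paths are edge paths. We write $[x,y]$ for a geodesic from $x$ to $y$, and $N_M(A)=\{v: d(v,A)\le M\}$. A path is a *9-quasigeodesic* if each of its subpaths has length at most $9$ times the distance between the endpoints of that subpath.

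**Definition.** Let $M\ge0$ be an integer. A nonempty set $A$ of vertices is **weakly $M$-Morse** if every 9-quasigeodesic with endpoints in $A$ lies in $N_M(A)$.

In particular, geodesics with endpoints in $A$ then lie in $N_M(A)$. The property is preserved by graph automorphisms and by increasing $M$. The terminology is adapted from [DSZ].

**Theorem B.** *Suppose that $H_1,\dots,H_l$ are weakly $M$-Morse in the Cayley graph of $G$. Then:*

1. *For each integer $D\ge M$, a family of distinct cosets that are pairwise at distance at most $D$ has at most $l\,\beta(12D)$ members.*
2. $\operatorname{height}(\mathcal H)\le\operatorname{width}(\mathcal H)\le l\,\beta(24M)$.

**Theorem B implies Theorem A and Tran's extension.** Any two points of a stable subgroup $H$ lie on the image $\gamma$ of a geodesic of $H$. This image lies in $H$, or in a fixed neighbourhood of $H$ if its edges are filled in. So stable subgroups are Morse. A 9-quasigeodesic, parametrized by arc length, is a $(9,2)$-quasigeodesic in the usual sense. So finitely many Morse subgroups are weakly $M$-Morse for a common $M$.

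The main contribution is the proof. It uses no boundary, no hyperbolicity or thin triangles, no structure theory for intersections of subgroups, and no induction. It invokes no outside result. To my knowledge, the explicit bounds and the uniform Helly theorem for arbitrary graphs (Proposition 2) are also new.

## 2. The proof

Lemma 1 and Proposition 2 hold in any connected graph.

**Lemma 1.** *Let $A$ be weakly $M$-Morse. Let $x$ be a vertex, let $p\in A$ be a nearest point to $x$, and put $r=d(x,p)$. Let $[u,v]$ be a geodesic with $d(x,u)\le r$ that has no vertex in $N_M(A)$, except possibly $v$. Then*
$$d(p,v)\le \frac r2+2\,d(v,A)+3M.$$

*Proof.* Call an edge *expensive* if both its ends lie in $N_M(A)$. Let expensive edges cost $9$ and all other edges cost $1$. We claim that
$$\text{every path from } a\in A \text{ to } a'\in A \text{ costs at least } 9\,d(a,a'). \tag{$*$}$$
Take a cheapest path from $a$ to $a'$. Any subpath $\sigma$ of it, say from $y$ to $z$, is a cheapest path from $y$ to $z$. Hence
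$$\operatorname{length}(\sigma)\le\operatorname{cost}(\sigma)\le\operatorname{cost}([y,z])\le 9\,d(y,z).$$
So the cheapest path is a 9-quasigeodesic, and therefore lies in $N_M(A)$. All its edges are then expensive, which proves $(*)$.

Now put $t=d(p,v)$ and $s=d(v,A)$, and let $q\in A$ be a nearest point to $v$. Consider the concatenated path
$$[p,x]\,[x,u]\,[u,v]\,[v,q].$$
Since $d(u,v)\le d(u,x)+d(x,p)+d(p,v)\le 2r+t$, its length is at most $4r+t+s$.

The segment $[u,v]$ has no expensive edge. Each of $[x,p]$, $[x,u]$ and $[v,q]$ starts at some vertex $y$ and has length at most $d(y,A)$. It takes at least $d(y,A)-M$ steps to reach $N_M(A)$ from $y$, so each of these three segments has at most $M$ expensive edges.

The cost of the path thus exceeds its length by at most $8\cdot 3M$. By the triangle inequality and $(*)$,
$$9(t-s)\le 9\,d(p,q)\le 4r+t+s+24M.$$
Hence $t\le \frac r2+\frac54 s+3M\le \frac r2+2s+3M$. ∎

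**Proposition 2 (coarse Helly theorem).** *Let $\mathcal F$ be a nonempty finite family of weakly $M$-Morse sets that are pairwise at distance at most $M$. Then some vertex is within $12M$ of every member of $\mathcal F$.*

*Proof.* Choose a vertex $x$ minimizing the nonnegative integer $r=\max_{B\in\mathcal F}d(x,B)$. Choose $A\in\mathcal F$ with $d(x,A)=r$, and let $p\in A$ be a nearest point to $x$.

Let $B\in\mathcal F$. Pick $u\in B$ with $d(x,u)\le r$, and pick $z\in B\cap N_M(A)$. Let $v$ be the first vertex of $[u,z]$ that lies in $N_M(A)$. Lemma 1 gives $d(p,v)\le r/2+5M$. Also $d(v,B)\le M$, because $[u,z]$ has its endpoints in $B$. Therefore
$$d(p,B)\le \frac r2+6M\qquad\text{for every }B\in\mathcal F.$$
By the minimality of $r$, we get $r\le r/2+6M$, that is, $r\le12M$. ∎

**Proof of Theorem B.** Left multiplication is an automorphism of the Cayley graph, so every coset is weakly $M$-Morse.

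*Packing.* Let $D\ge M$, and consider a family of distinct cosets that are pairwise at distance at most $D$. It suffices to bound its finite subfamilies, so assume it is finite. The cosets are weakly $D$-Morse, so by Proposition 2 they all meet one ball of radius $12D$. Each vertex of this ball lies in exactly one left coset of each $H_i$. Hence the family has at most $l\,\beta(12D)$ members. This proves (1).

*Width.* Let $A$ and $B$ be cosets with $d(A,B)>2M$, and let $K$ be the intersection of their stabilizers. We show that $K$ is finite.

Fix $x\in B$, let $p\in A$ be a nearest point to $x$, and put $r=d(x,p)$. For $k\in K$ we have $kx\in B$ and $d(kx,A)=r$. A geodesic $[x,kx]$ lies in $N_M(B)$, so it misses $N_M(A)$. Lemma 1, with $u=x$ and $v=kx$, gives
$$d(p,kx)\le \frac{5r}{2}+3M.$$
Balls are finite and $k\mapsto kx$ is injective, so $K$ is finite.

Consequently, cosets whose stabilizers have pairwise infinite intersections are pairwise at distance at most $2M$. By (1) with $D=2M$, the width is at most $l\,\beta(24M)$.

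*Height.* Subgroups with infinite common intersection are infinite and have pairwise infinite intersections. So the height is at most the width. This proves (2). ∎

## 3. Remarks and credit

**Coarse centres.** In [AMST, Proposition 6.3] it is shown that pairwise close cosets of stable subgroups all meet a ball of bounded radius. There this is deduced from bounded packing, and the radius depends on the packing bound. Here the order is reversed. A family of pairwise $D$-close cosets is finite by Theorem B, so Proposition 2 recovers that result for all Morse subgroups, with radius $12\max(M,D)$.

**The form of the packing bound.** For the trivial subgroup, the elements of a ball of radius $D/2$ are pairwise $D$-close cosets. So a general bound in Theorem B(1) cannot be smaller than $\beta(D/2)$.

**Sources of the ideas.** Deducing bounded packing from a uniform Helly theorem is the strategy of [HHP], building on [CDV]. Projecting a base point to the farthest set is the classical way to prove the Helly property for subtrees of a tree, and it is also used for hyperbolic spaces. In our setting that step has an error proportional to $r$. Choosing the base point to minimize $r$ absorbs the error.

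Lemma 1 is a weak, explicit relative of the sublinear contraction property of Morse sets, due to Arzhantseva, Cashen, Gruber and Hume [ACGH, Theorem 1.4]. Its use in the width argument parallels their bound on projections between distant Morse sets [ACGH, §8]. Estimating lengths of paths, instead of checking that a concatenation is a quasigeodesic, is in the spirit of the middle recurrence criterion of Druţu, Mozes and Sapir [DMS]; see also [DSZ]. The cheapest-path argument for $(*)$ takes the place of these results here.
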